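\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\MP}{\mathcal P}
\newcommand{\MPon}{\mathcal P_o^n}
\newcommand{\MN}{\mathcal N}
\newcommand{\MH}{\mathcal H}
\newcommand{\MT}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\Ten}[2]{(\R^{#1})^{\otimes #2}}
\newcommand{\dif}{\,\mathrm d}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\sgn}{sgn}

\title{\bf A Short Proof of the Classification of SL($n$) Contravariant Tensor Valuations of Orders up to $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An elementary proof is given of Li and Ma's classification of the $\SL(n)$ contravariant valuations on polytopes containing the origin with values in tensors of order $p$, where $2\le p\le n$. Neither regularity nor symmetry is assumed, and the plane is included. The proof needs no induction on $n$ or $p$ and no earlier classification of valuations. Its main step compares the growth rates given by two dissections of a simplex. The accompanying Minkowski-type relations follow from Cramer's rule and the divergence theorem.
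\end{abstract}

\section{Introduction}

Let $\MP^n$ denote the set of nonempty convex polytopes in $\R^n$, and $\MPon$ the set of those containing the origin $o$. A map $Z$ from one of these sets to a vector space is a \emph{valuation} if
\[
ZP+ZQ=Z(P\cup Q)+Z(P\cap Q)
\]
whenever $P$, $Q$ and $P\cup Q$ lie in its domain. It is \emph{simple} if $ZP=0$ for $\dim P<n$. Valuations entered geometry with Dehn's work on Hilbert's Third Problem. Since Hadwiger's characterization of the intrinsic volumes \cite{Had}, it has been a basic problem to find all valuations compatible with a given group.

For tensor valuations and the special linear group, this problem was taken up by Ludwig \cite{Lud03}. Haberl and Parapatits \cite{HP} solved it for measurable, symmetric tensor valuations on polytopes having the origin as an interior point. On $\MPon$ one can do without measurability. This was shown by Ludwig and Reitzner \cite{LR} for scalars, and by Zeng and Ma \cite{ZM} and Li, Ma and Wang \cite{LMW} for vectors. For symmetric tensors and $n\ge3$, see Tang, Li and Leng \cite{TLL} and Zeng and Cheng \cite{ZC}. Matrices without symmetry were studied by Wang \cite{Wang} and by Zeng and Zhou \cite{ZZ}. Li and Ma \cite{LM} then settled the contravariant case for arbitrary tensors of order at most $n$. The four theorems below are theirs, and the purpose of this paper is to give them a short proof.

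We regard $t\in\Ten np$ as a $p$-linear form on $\R^n$. In particular, a vector $u$ is identified with $\langle u,\cdot\rangle$, and $u^p$ is its $p$-th tensor power. For $\phi\in\GL(n)$ put
\[
(\phi_*t)(x_1,\dots,x_p):=t(\phi^{-1}x_1,\dots,\phi^{-1}x_p).
\]
Then $Z$ is \emph{$\SL(n)$ contravariant} if $Z(\phi P)=\phi_*ZP$ for all $P$ and all $\phi\in\SL(n)$.

Let $h_P$ be the support function of $P$, and $F(P,u)=\{x\in P:\langle x,u\rangle=h_P(u)\}$. Write $\MN(P)$ for the set of unit vectors $u$ with $\dim F(P,u)=n-1$, and $\MN_o(P)$ for the subset on which $h_P(u)\neq0$. The cone volume in direction $u$ is $V(P,u)=\frac1nh_P(u)\MH^{n-1}(F(P,u))$, where $\MH^{n-1}$ is Hausdorff measure. A \emph{Cauchy function} is an additive function $\zeta:[0,\infty)\to\R$. Following \cite{TLL}, set
\[
M^{0,p}_\zeta(P):=\sum_{u\in\MN_o(P)}h_P^{-p}(u)\,\zeta(V(P,u))\,u^p .
\]
For orders up to $n-2$ there are no other examples.

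\begin{mthm}\label{thm:1}
For $2\le p\le n-2$, the $\SL(n)$ contravariant valuations $Z:\MPon\to\Ten np$ are exactly the maps $M^{0,p}_\zeta$, where $\zeta$ is a Cauchy function.
\end{mthm}

The \emph{cross tensor} of $y\in\R^n$ is given by $y^\times(x_1,\dots,x_{n-1}):=\det(x_1,\dots,x_{n-1},y)$. Let $m_{n+1}^\times(P)$ be the cross tensor of the moment vector $m_{n+1}(P)=\int_Px\dif x$.

\begin{mthm}\label{thm:2}
For $n\ge3$, the $\SL(n)$ contravariant valuations $Z:\MPon\to\Ten n{(n-1)}$ are exactly the maps
\[
ZP=M^{0,n-1}_\zeta(P)+c\,m_{n+1}^\times(P),
\]
where $\zeta$ is a Cauchy function and $c\in\R$.
\end{mthm}

For order $n$ we need the Levi-Civita tensor $\E(x_1,\dots,x_n)=\det(x_1,\dots,x_n)$, the volume $V_n$, the Euler characteristic $V_0$, and
\[
\chi_o(P):=(-1)^{\dim P}V_0(\{o\}\cap\relint P),\qquad
B(P):=\sum_{u\in\MN_o(P)}m_n^\times(F(P,u))\otimes u,
\]
where $m_n(F)=\int_Fx\dif\MH^{n-1}(x)$. A permutation $\tau$ acts on tensors by $(\tau t)(x_1,\dots,x_n)=t(x_{\tau^{-1}(1)},\dots,x_{\tau^{-1}(n)})$, and $\sigma$ is the cycle $1\mapsto2\mapsto\dots\mapsto n\mapsto1$. In the plane, let $\rho$ be the clockwise rotation by $\pi/2$, and set
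\[
M^{2,0}(P):=\int_Px^2\dif x,\qquad
A^{(2)}(P):=\sum_{u\in\MN(P)\setminus\MN_o(P)}(v_u^2+w_u^2),
\]
where $v_u,w_u$ are the endpoints of $F(P,u)$. A segment has two normals and so is counted twice in $A^{(2)}$, in agreement with the definition by cases in \cite{LM}.

\begin{mthm}\label{thm:3}
For $n\ge3$, the $\SL(n)$ contravariant valuations $Z:\MPon\to\Ten nn$ are exactly the maps
\[
ZP=M^{0,n}_\zeta(P)+\sum_{r=0}^{n-2}c_{r+1}\sigma^rB(P)+\big(c_0'\chi_o(P)+c_0V_0(P)+\eta(V_n(P))\big)\E,
\]
where $\zeta,\eta$ are Cauchy functions and $c_0',c_0,\dots,c_{n-1}\in\R$. The same is true for $n=2$ once the terms $a\,M^{2,0}(\rho P)+b\,A^{(2)}(\rho P)$, with $a,b\in\R$, are added to the right-hand side.
\end{mthm}

Remark 1. The proof in \cite{LM} splits $Z$ according to its behaviour under reflections and follows its components through an induction on dimension and order. That induction starts from the classifications in \cite{LR}, \cite{LMW} and \cite{Wang}. Here its place is taken by one inequality. Suppose that $Z$ is simple, and let $w$ be an edge vector of the facet opposite to $o$ of a simplex $S$ with vertex $o$. If $ZS$ is nonzero on a tuple containing $w$ in $q$ places, then
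\[
(n-1)q\le p
\]
(Lemma \ref{lem:key}). For $n\ge3$ this makes $ZS$ alternating on vectors parallel to that facet, and only linear algebra remains. We quote just two facts about valuations: the inclusion-exclusion principle, and the fact that $\chi_o$ is a valuation.

Remark 2. Several tools are borrowed. Reducing to simplices and cutting them through a point of an edge is the method of \cite{Lud05,LR}, also used in \cite{LM}. Values on simplices are rescaled much as in \cite{TLL,ZC}. The second dissection is Freudenthal's \cite{Fre}, and the estimate drawn from it is a crude analogue of the degree bounds of McMullen \cite{McM} and of Pukhlikov and Khovanskii \cite{PK}.

\medskip
The last theorem consists of the Minkowski-type relations.

\begin{mthm}\label{thm:4}
For $n\ge2$, every $P\in\MP^n$ satisfies
\begin{gather}
\sum_{u\in\MN(P)}m_n^\times(F(P,u))\otimes u=V_n(P)\,\E,\label{eq:MR1}\\
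\sum_{r=1}^n\sgn(\sigma^r)\,\sigma^r\sum_{u\in\MN(P)\setminus\MN_o(P)}m_n^\times(F(P,u))\otimes u=0.\label{eq:MR2}
\end{gather}
\end{mthm}

After the preliminaries in \S\ref{sec:pre}, we check in \S\ref{sec:val} that the listed maps are contravariant valuations and prove Theorem \ref{thm:4}. In \S\ref{sec:low} the classification is reduced to simple valuations. These are determined in \S\ref{sec:plane} for $n=2$ and in \S\ref{sec:high} for $n>2$. The supplements in \cite{LM} on classification over $\MP^n$ and on orders $p>n$ are not treated here.

\section{Preliminaries and notation}\label{sec:pre}

Throughout, $2\le p\le n$. The standard basis is $e_1,\dots,e_n$, and square brackets denote convex hulls.

\subsection{The cross tensor and the Levi-Civita tensor}

The map $y\mapsto y^\times$ is an isomorphism from $\R^n$ onto the alternating tensors of order $n-1$. In the plane, $y^\times=\rho y$. The action of $\GL(n)$ commutes with tensor products and permutations, and
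\begin{equation}\label{eq:rules}
\phi_*y^\times=(\det\phi)^{-1}(\phi y)^\times,\qquad \phi_*\E=(\det\phi)^{-1}\E .
\end{equation}
For a vector $y$, a linear form $\ell$ and $1\le j\le n$, define
\[
D_j(y,\ell)(x_1,\dots,x_n):=\ell(x_j)\det(x_1,\dots,x_{j-1},y,x_{j+1},\dots,x_n).
\]
Then
\begin{equation}\label{eq:cramer}
\sigma^r(y^\times\otimes\ell)=\sgn(\sigma^r)D_{n-r}(y,\ell)\quad(0\le r<n),\qquad
\sum_{j=1}^nD_j(y,\ell)=\ell(y)\,\E .
\end{equation}
The first identity is a reordering of columns, and the second is Cramer's rule.

\subsection{Simplices and their dissections}

Let $\MT^d$ be the set of $d$-dimensional simplices with a vertex at $o$, and let $T^d=[o,e_1,\dots,e_d]$. For $d<n$, the group $\SL(n)$ is transitive on $\MT^d$. Every $S\in\MT^n$ equals $\phi T^n$ for some $\phi$ with $\det\phi=n!\,V_n(S)$, so members of $\MT^n$ of equal volume are $\SL(n)$ images of each other. For $S\in\MT^n$, let $z_S$ be the centroid of the facet opposite to $o$, and let $\ell_S$ be the linear form equal to $1$ on that facet. Thus $z_{\phi S}=\phi z_S$ and $\ell_{\phi S}=\phi_*\ell_S$ for $\phi\in\GL(n)$.

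A \emph{dissection} is a representation as a finite union of full-dimensional polytopes with disjoint interiors. The first lemma is standard; compare \cite{LR}.

\begin{lem}\label{lem:ie}
Let $Z$ be a valuation on $\MPon$. If $Z$ vanishes on $\MT^0,\dots,\MT^d$, then $ZP=0$ whenever $\dim P\le d$. If $Z$ is simple, then it is additive over dissections within $\MPon$.
\end{lem}

\begin{proof}
Let $P,Q,P\cup Q\in\MP^n$. Every segment from a point of $P$ to a point of $Q$ meets $P\cap Q$. Applied on rays from $o$, this gives $[o,P]\cap[o,Q]=[o,P\cap Q]$. Also $[o,P]\cup[o,Q]=[o,P\cup Q]$. So $P\mapsto Z[o,P]$ extends $Z$ to a valuation on $\MP^n$. Every valuation on $\MP^n$, with $Z\varnothing=0$, satisfies
\[
Z(P_1\cup\dots\cup P_m)=\sum_{\varnothing\neq I\subset\{1,\dots,m\}}(-1)^{|I|-1}Z\Big(\bigcap_{i\in I}P_i\Big)
\]
when the $P_i$ and their union are in $\MP^n$ \cite[Theorems 6.2.1 and 6.2.3]{Sch}. This gives the second claim. For the first, triangulate the complex of faces of $P$ not containing $o$ and take cones with apex $o$. The result is a triangulation of $P$ whose simplices and their intersections lie in $\MT^0\cup\dots\cup\MT^d$.
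\end{proof}

The next dissection is the cone over Freudenthal's subdivision \cite{Fre} of a facet.

\begin{lem}\label{lem:fre}
For every integer $k\ge1$, the simplex $T^n$ has a dissection into $k^{n-1}$ simplices $\phi_iT^n$ with $\det\phi_i=k^{1-n}$ and $\|\phi_i^{-1}\|\le Ck$, where $C$ depends only on $n$.
\end{lem}

\begin{proof}
Use the coordinates $y_i=\langle x,e_1+\dots+e_i\rangle$ and write $y=(y_1,\dots,y_{n-1})$. Then $T^n$ is the cone over $\Delta\times\{1\}$, where $\Delta=\{0\le y_1\le\dots\le y_{n-1}\le1\}$. The cube $[0,1]^{n-1}$ is dissected into the simplices $(\pi\Delta+b)/k$, with $\pi$ a permutation matrix and $b\in\{0,\dots,k-1\}^{n-1}$. In the interior of each, the integer parts of the $ky_i$ and the order of their fractional parts are constant, hence so is the order of the $y_i$. Therefore some of these simplices dissect $\Delta$, and by volume there are $k^{n-1}$ of them. The cone over such a simplex is $\phi T^n$, where
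\[
\phi^{-1}(y,y_n)=\big(\pi^{-1}(ky-y_nb),\,y_n\big).
\]
This matrix has determinant $\pm k^{n-1}$ and entries of absolute value at most $k$. If the determinant is negative, precede $\phi$ by the interchange of $e_1$ and $e_2$.
\end{proof}

\section{Valuations and their contravariance}\label{sec:val}

\begin{thm}\label{thm:if}
All maps listed in Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:3} are $\SL(n)$ contravariant valuations on $\MPon$. The terms not involving $V_0$, $\chi_o$ or $A^{(2)}$ are simple. For $S\in\MT^n$ of volume $s$,
\begin{equation}\label{eq:values}
M^{0,p}_\zeta(S)=\zeta(s)\,\ell_S^p,\qquad m_{n+1}^\times(S)=\tfrac{n}{n+1}\,s\,z_S^\times,\qquad B(S)=ns\,z_S^\times\otimes\ell_S .
\end{equation}
\end{thm}

\begin{proof}
Clearly $m_{n+1}$, $M^{2,0}$, $V_0$ and $\eta\circ V_n$ are valuations, and so is $\chi_o$ by \cite[\S3]{LR}. For $M^{0,p}_\zeta$, $B$ and $A^{(2)}$ we argue one normal at a time, as in \cite{LM,TLL}. Each of them is a sum over all unit vectors $u$, with finitely many nonzero terms. For fixed $u$ and $h_P(u)$, the term is a valuation of $F(P,u)$. Now let $P\cup Q$ be convex. If $h_P(u)=h_Q(u)$, then $F(P\cup Q,u)$ and $F(P\cap Q,u)$ are the union and the intersection of $F(P,u)$ and $F(Q,u)$. Otherwise they are $F(P,u)$ and $F(Q,u)$ in some order. In both cases the valuation identity holds for the term of $u$.

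For $u\in\MN_o(P)$, let $z$ be the centroid of $F(P,u)$ and $\ell=u/h_P(u)$. The terms of $u$ in $M^{0,p}_\zeta$ and $B$ are $\zeta(V(P,u))\ell^p$ and $nV(P,u)\,z^\times\otimes\ell$. A map $\phi\in\SL(n)$ preserves cone volumes and replaces $z,\ell$ by $\phi z,\phi_*\ell$. So contravariance follows from \eqref{eq:rules}. The same is true for the other maps, where in the plane we use $\rho x=x^\times$. Simplicity is clear, as $\MN_o(P)$ is empty for $\dim P<n$. Finally, $\MN_o(S)$ has one element and the centroid of $S$ is $\frac n{n+1}z_S$, which gives \eqref{eq:values}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4}]
As noted in \cite{LM}, \eqref{eq:MR1} comes from the divergence theorem: the vector field $y\mapsto\det(x_1,\dots,x_{n-1},y)\,x_n$ has divergence $\det(x_1,\dots,x_n)$. If $\dim P<n$, the sum is empty or has two opposite terms. By \eqref{eq:cramer}, the contribution of $u$ to \eqref{eq:MR2} is $\langle m_n(F(P,u)),u\rangle\E$. This vanishes because $h_P(u)=0$.
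\end{proof}

\section{Lower-dimensional polytopes}\label{sec:low}

In this section $Z:\MPon\to\Ten np$ is an $\SL(n)$ contravariant valuation. Our goal is the following reduction.

\begin{thm}\label{thm:low}
If $p<n$, then $Z$ is simple. If $p=n$, then $Z$ becomes simple after subtraction of a linear combination of $V_0\E$, $\chi_o\E$ and, for $n=2$, $A^{(2)}\circ\rho$.
\end{thm}

\begin{lem}\label{lem:inv}
\textup{(i)} A tensor $t\in\Ten22$ fixed by the shear $e_1\mapsto e_1$, $e_2\mapsto e_2+e_1$ is a linear combination of $e_2^2$ and $\E$.

\textup{(ii)} Let $n\ge3$, and let $t\in\Ten np$ be fixed by all $\phi\in\SL(n)$ with $\phi e_1=e_1$. Then $t=0$ if $p\le n-2$, $t\in\R e_1^\times$ if $p=n-1$, and $t\in\R\E$ if $p=n$.
\end{lem}

\begin{proof}
(i) Invariance of $t(e_1,e_2)$ gives $t(e_1,e_1)=0$. Invariance of $t(e_2,e_2)$ then gives $t(e_1,e_2)+t(e_2,e_1)=0$.

(ii) Consider a nonzero component $t(e_{\alpha_1},\dots,e_{\alpha_p})$. Invariance under diagonal maps shows that the indices $2,\dots,n$ occur equally often in it. They do occur, since the shear $e_2\mapsto e_2+e_1$ applied to $t(e_2,e_1,\dots,e_1)$ gives $t(e_1,\dots,e_1)=0$. As $p\le n<2(n-1)$, each of them occurs exactly once, and the index $1$ occurs at most once. This settles $p\le n-2$.

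In a component with distinct indices, pick two indices $i,j$ with $j\ne1$. Put $e_j$ in both places and apply the shear $e_j\mapsto e_j+e_i$. Since components with a repeated index vanish,
\[
t(\dots,e_i,\dots,e_j,\dots)+t(\dots,e_j,\dots,e_i,\dots)=0 .
\]
So $t$ is alternating, and is determined by $t(e_2,\dots,e_n)$ if $p=n-1$ and by $t(e_1,\dots,e_n)$ if $p=n$.
\end{proof}

The tensor $e_1^\times$ is excluded by cutting a tetrahedron; compare \cite{LM,ZC}. In the next two proofs, $v=(e_1+e_2)/2$.

\begin{lem}\label{lem:segment}
If $p=n-1$, then $ZT^1=0$.
\end{lem}

\begin{proof}
Here $n\ge3$, and $ZT^1=be_1^\times$ by Lemma \ref{lem:inv}. For $P\in\MPon$ contained in $\R^3=\operatorname{span}\{e_1,e_2,e_3\}$, write the antisymmetrization of $ZP$ as $y^\times$, and let $YP$ be the orthogonal projection of $y$ onto $\R^3$. Then $Y$ is a valuation, $YT^1=be_1$, and $Y(\phi P)=\phi YP$ for $\phi\in\SL(3)$ by \eqref{eq:rules}.

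A cyclic permutation of a basis $v_1,v_2,v_3$ has determinant $1$. Hence $Y[o,v_1,v_2,v_3]$ is a multiple of $v_1+v_2+v_3$, and the factor depends only on the volume. The two halves of $T^3$ below have equal volume, so
\[
Y[o,v,e_3]=Y[o,e_1,v,e_3]+Y[o,v,e_2,e_3]-YT^3
\]
is a multiple of $2v+e_3$. It is also fixed by an element of $\SL(3)$ interchanging $v$ and $e_3$, so it is zero. Thus $Y$ vanishes on all triangles with vertex $o$. Since $T^1$ is the intersection of two such triangles whose union is a third, $b=0$.
\end{proof}

\begin{lem}\label{lem:simple}
If $Z\{o\}=ZT^1=0$, then $Z$ is simple.
\end{lem}

\begin{proof}
By Lemma \ref{lem:ie} it is enough to show that $ZT^{d-1}=0$ implies $ZT^d=0$ for $2\le d<n$. Define $\phi,\psi\in\SL(n)$, both fixing $e_3,\dots,e_{n-1}$, by
\[
\phi:(e_1,e_2,e_n)\mapsto(v,e_2,2e_n),\qquad \psi:(e_1,e_2,e_n)\mapsto(v,e_1,-2e_n).
\]
The simplices $\phi T^d$ and $\psi T^d$ have union $T^d$ and intersection in $\MT^{d-1}$. Hence
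\[
ZT^d=(\phi_*+\psi_*)ZT^d .
\]
In the basis $e_1-e_2,e_2,\dots,e_n$, both maps are upper triangular with diagonal $(\lambda^{-1},1,\dots,1,\lambda)$, where $\lambda=2$ for $\phi$ and $\lambda=-2$ for $\psi$. The matrices of $\phi_*$ and $\psi_*$ are the Kronecker powers of their inverse transposes. So $\phi_*+\psi_*$ is triangular with diagonal entries $2^j+(-2)^j$, $j\in\mathbb Z$. None of these numbers equals $1$, and therefore $ZT^d=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
Lemma \ref{lem:inv} applies to $ZT^1$ and to $Z\{o\}$. The latter is fixed by all of $\SL(n)$, so it has no term $e_1^\times$ or $e_2^2$. For $p<n$ both tensors therefore vanish, in view of Lemma \ref{lem:segment}. For $p=n$ both can be made to vanish, because $V_0\E$, $\chi_o\E$ and $A^{(2)}\circ\rho$ take the values $(\E,\E)$, $(\E,0)$ and $(0,2e_2^2)$ on the pair $(\{o\},T^1)$. Now apply Lemma \ref{lem:simple}.
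\end{proof}

\section{The case \texorpdfstring{$n=p=2$}{n=p=2}}\label{sec:plane}

In the plane, the valuation property becomes a cocycle equation for the group of shears. As usual for such equations, we exploit that the group is commutative.

\begin{proof}[Proof of Theorem \ref{thm:3} for $n=2$]
By Theorems \ref{thm:if} and \ref{thm:low}, it remains to determine the simple $\SL(2)$ contravariant valuations $Z$. On $T^2$, the simple valuations $M^{0,2}_{\mathrm{id}}$, $B$, $V_2\E$ and $M^{2,0}\circ\rho$ take the values
\[
\frac12\begin{pmatrix}1&1\\1&1\end{pmatrix},\quad
\frac12\begin{pmatrix}1&1\\-1&-1\end{pmatrix},\quad
\frac12\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
\frac1{24}\begin{pmatrix}2&-1\\-1&2\end{pmatrix}.
\]
These form a basis of $\Ten22$, so after a subtraction we may assume $ZT^2=0$.

For $s>0$, let $S_s=[o,e_2,e_2+se_1]$ and $f(s)=ZS_s$. The area of $S_s$ is $s/2$, so $f(1)=0$. Let $\theta_r$ be the shear $e_1\mapsto e_1$, $e_2\mapsto e_2+re_1$. The dissection $S_{r+s}=S_r\cup\theta_rS_s$ gives
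\begin{equation}\label{eq:cocycle}
f(r+s)=f(r)+(\theta_r)_*f(s).
\end{equation}
Consequently $f(s)=f(s+1)=f(1+s)=(\theta_1)_*f(s)$. By Lemma \ref{lem:inv}(i),
\[
f(s)=\zeta(s/2)\,e_2^2+\eta(s/2)\,\E
\]
for some functions $\zeta,\eta$, which we set equal to $0$ at $0$. Every $\theta_r$ fixes $e_2^2$ and $\E$, so \eqref{eq:cocycle} says that $\zeta$ and $\eta$ are Cauchy functions. By \eqref{eq:values}, $Z$ agrees with $M^{0,2}_\zeta+\eta(V_2)\E$ on all $S_s$, hence on $\MT^2$, and hence everywhere by Lemma \ref{lem:ie}.
\end{proof}

\section{The case \texorpdfstring{$n>2$}{n>2}}\label{sec:high}

In this section $n\ge3$, and $Z:\MPon\to\Ten np$ is a simple $\SL(n)$ contravariant valuation. By contravariance, $\phi_*^{-1}Z(\phi T^n)$ depends only on $\det\phi$. So there is a function $f:(0,\infty)\to\Ten np$ with
\begin{equation}\label{eq:f}
Z(\phi T^n)=\phi_*f(\det\phi)\qquad\text{whenever }\det\phi>0 .
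\end{equation}
If $T^n$ is dissected into simplices $\phi_1T^n,\dots,\phi_NT^n$ with $\det\phi_i=1/N$, then Lemma \ref{lem:ie}, applied to $\phi T^n$ with $\det\phi=Ns$, gives
\begin{equation}\label{eq:diss}
f(Ns)(x_1,\dots,x_p)=\sum_{i=1}^Nf(s)(\phi_i^{-1}x_1,\dots,\phi_i^{-1}x_p).
\end{equation}
The case $N=1$ shows that $f(s)$ is invariant under even permutations of $e_1,\dots,e_n$. Write $z=z_{T^n}$ and $\ell=\ell_{T^n}$.

\begin{lem}\label{lem:key}
If $\ell(w)=0$, then $f(s)$ vanishes whenever two of its arguments equal $w$.
\end{lem}

\begin{proof}
We may assume that $f$ is not identically zero. First let $w=e_i-e_j$ with $i\ne j$. Among all $s_0,x_1,\dots,x_p$ with $f(s_0)(x_1,\dots,x_p)\neq0$, make a choice for which the number $q$ of arguments equal to $w$ is largest. Put $g(s)=f(s)(x_1,\dots,x_p)$.

Bisecting the edge $[e_i,e_j]$ dissects $T^n$ into $\phi_1T^n$ and $\phi_2T^n$, where
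\[
\phi_1^{-1}x=x+\langle x,e_i\rangle w,\qquad \phi_2^{-1}x=x-\langle x,e_j\rangle w .
\]
Both inverses have determinant $2$, send $w$ to $2w$, and change any vector by a multiple of $w$. Expand \eqref{eq:diss} by multilinearity. Terms with more than $q$ arguments equal to $w$ vanish, and we are left with
\[
g(2s)=2^{q+1}g(s)\qquad\text{for all }s>0.
\]
Now let $k$ be a power of $2$, and use \eqref{eq:diss} for the dissection of Lemma \ref{lem:fre}. It has $k^{n-1}$ terms, each of size $O(k^p)$. Hence
\[
k^{(n-1)(q+1)}|g(s_0)|=|g(k^{n-1}s_0)|\le C'k^{n-1+p}
\]
with $C'$ independent of $k$. Letting $k\to\infty$ gives $(n-1)q\le p\le n$, so $q\le1$. This proves the claim for $w=e_i-e_j$.

In general, fix $s$ and all but two arguments. The quadratic form $w\mapsto f(s)(\dots,w,\dots,w,\dots)$ vanishes at the basis vectors $e_i-e_n$ of $\ker\ell$ and at their differences. So it vanishes on $\ker\ell$.
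\end{proof}

\begin{lem}\label{lem:shape}
There are real functions $\zeta,\eta,a,a_2,\dots,a_n$ on $(0,\infty)$ such that every $S\in\MT^n$ of volume $s$ satisfies
\[
ZS=\zeta(s)\,\ell_S^p+
\begin{cases}
0,&p\le n-2,\\
a(s)\,z_S^\times,&p=n-1,\\
\eta(s)\,\E+\sum_{j=2}^na_j(s)\,D_j(z_S,\ell_S),&p=n.
\end{cases}
\]
\end{lem}

\begin{proof}
Let $t$ be a value of $f$. Split each argument as $x=x'+\ell(x)z$ with $x'\in\ker\ell$. Then
\[
t(x_1,\dots,x_p)=\sum_{I\subset\{1,\dots,p\}}\omega_I\big((x_i)_{i\in I}\big)\prod_{j\notin I}\ell(x_j),
\]
where $\omega_I$ is obtained from $t$ by putting $x_i'$ in the places $i\in I$ and $z$ in the others. By Lemma \ref{lem:key}, $\omega_I$ is alternating. It vanishes if one argument is $z=(e_1+\dots+e_n)/n$, and, like $t$, $z$ and $\ell$, it is invariant under even permutations of $e_1,\dots,e_n$.

If $|I|=1$, the numbers $\omega_I(e_i)$ are equal and have sum zero, so $\omega_I=0$. If $2\le|I|\le n-2$, take a component with distinct indices, and interchange two indices that occur in it and two that do not. This even permutation changes the sign of the component, so again $\omega_I=0$. The vanishing on $z$ gives $\omega_I\in\R z^\times$ for $|I|=n-1$ and $\omega_I=0$ for $|I|=n$.

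Thus $t$ lies in the span of $\ell^p$, together with $z^\times$ if $p=n-1$, or with $D_1(z,\ell),\dots,D_n(z,\ell)$ if $p=n$. By \eqref{eq:cramer} we may replace $D_1(z,\ell)$ by $\E$. The lemma now follows from \eqref{eq:f} and \eqref{eq:rules}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:3} for $n>2$]
By Theorems \ref{thm:if} and \ref{thm:low}, it remains to determine the simple valuation $Z$. We claim that the functions $\zeta,\eta$ occurring in Lemma \ref{lem:shape} are additive, and that $a,a_j$ are linear. Granted this, set $\zeta(0)=\eta(0)=0$. By \eqref{eq:values} and \eqref{eq:cramer}, $Z$ then has the required form on $\MT^n$, the term with $a_j$ being a constant multiple of $\sigma^{n-j}B$. Lemma \ref{lem:ie} extends this to $\MPon$.

To prove the claim, let $s_1,s_2>0$ and take $S\in\MT^n$ of volume $s=s_1+s_2$. Dividing an edge that does not contain $o$ in the ratio $s_1:s_2$ dissects $S$ into $S_1,S_2\in\MT^n$ of volumes $s_1,s_2$. We have $\ell_{S_1}=\ell_{S_2}=\ell_S$ and $sz_S=s_1z_{S_1}+s_2z_{S_2}$. For a function $\xi$ on $(0,\infty)$ put
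\[
\delta(\xi)=\xi(s)-\xi(s_1)-\xi(s_2),\qquad
y(\xi)=\xi(s)z_S-\xi(s_1)z_{S_1}-\xi(s_2)z_{S_2}.
\]
The vectors $z_{S_1},z_{S_2}$ are distinct points of the hyperplane $\{\ell_S=1\}$, hence linearly independent. So $y(\xi)=0$ implies $\xi(s_1)/s_1=\xi(s)/s=\xi(s_2)/s_2$. Since $s_1,s_2$ are arbitrary, it suffices to show that $\delta(\zeta)$, $\delta(\eta)$, $y(a)$ and $y(a_j)$ vanish.

The equation $ZS-ZS_1-ZS_2=0$ reads
\[
0=\delta(\zeta)\,\ell_S^p+
\begin{cases}
0,&p\le n-2,\\
y(a)^\times,&p=n-1,\\
\delta(\eta)\,\E+\sum_{j=2}^nD_j(y(a_j),\ell_S),&p=n.
\end{cases}
\]
Evaluate it at $(z_S,\dots,z_S)$. As $n\ge3$, every determinant has two equal columns, so $\delta(\zeta)=0$. For $p=n-1$ it follows that $y(a)=0$. For $p=n$, fix $j\ge2$ and evaluate at any tuple with $x_j=x_1$. Only one term survives, and we get
\[
\ell_S(x_1)\det(x_1,\dots,x_{j-1},y(a_j),x_{j+1},\dots,x_n)=0 .
\]
The determinant vanishes for $x_1$ outside a hyperplane, hence identically. Thus $y(a_j)=0$ for every $j$, and then $\delta(\eta)=0$.
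\end{proof}

\end{document}
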